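# Integral Euler products with the functional equation of an abelian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L$-function of an abelian surface over $\mathbb Q$ has an Euler product with integer coefficients and is expected to satisfy a functional equation of degree 4. Dimitrov proved that integrality and a single functional equation suffice to recognize the $L$-functions of elliptic curves. Assuming a Cramér-type hypothesis on primes in short intervals, we show that the analogue for surfaces is false. For every large conductor, a continuum of non-automorphic Euler products satisfy the functional equation, although all their good factors come from abelian surfaces over $\mathbb F_p$.

## 1. Introduction and statement of results

Since Hecke [He], it has been asked how few analytic properties force a Dirichlet series to be of arithmetic origin. In degree 2 the answer is surprisingly few. Booker, Lee and Zubrilina [BLZ] proved that only finitely many Euler products of the expected shape and of a given polynomial growth satisfy the functional equation of a newform of fixed level and even weight. Dimitrov proved that an $L$-function with integer coefficients which satisfies Hasse's bound and the functional equation of an elliptic curve does belong to an elliptic curve; see [BS, §1.2]. Neither theorem involves twists. This paper concerns abelian surfaces.

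Fix a positive integer $N$ and a sign $\varepsilon$. We say that $L(s)$ satisfies the *functional equation of a surface* if
$$\Lambda(s)=N^{s/2}(2\pi)^{-2s}\Gamma(s)^2L(s)$$
is entire of finite order and $\Lambda(s)=\varepsilon\Lambda(2-s)$. We say that it has the *Euler product of a surface* if $L(s)=\prod_pL_p(p^{-s})^{-1}$, where $L_p\in\mathbb Z[T]$ is the $L$-polynomial of an abelian surface over $\mathbb F_p$ for $p\nmid N$, and has degree less than 4 for $p\mid N$.

The functional equation amounts to a system of linear relations. Put
$$L(s+\tfrac12)=\sum_{n\ge1}\frac{a(n)}{n^s},\qquad q=\frac{\sqrt N}{4\pi^2},\qquad \phi(y)=2\sqrt y\,K_0(2\sqrt y),$$
and let $V$ be the real span of the functions
$$x\mapsto \phi(xz/q)-\varepsilon z^{-1}\phi\big(x/(qz)\big),\qquad z>0 .$$

**Hecke's criterion.** *If $a(n)$ grows polynomially and $\sum a(n)g(n)=0$ for all $g\in V$, then $L(s)$ satisfies the functional equation of a surface.*

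*Proof.* The hypothesis says that $\theta(z)=\sum a(n)\phi(nz/q)$ satisfies $\theta(z)=\varepsilon z^{-1}\theta(1/z)$. The Mellin transform of $\phi$ is $\Gamma(s+\frac12)^2$, so
$$q^s\Gamma(s+\tfrac12)^2L(s+\tfrac12)=\int_1^\infty\theta(z)(z^s+\varepsilon z^{1-s})\frac{dz}z .$$
Since $\theta(z)$ decays like $e^{-c\sqrt z}$, the claim follows. ∎

Farmer, Koutsoliotas and Lemurell [FKL] proposed finding the $L$-functions of abelian surfaces by solving such relations in integral Euler products. Booker and Sutherland [BS] added twists and, subject to standard conjectures, completed the search for $N\le1500$. They observe that the untwisted system is underdetermined over $\mathbb R$. They leave open whether it nevertheless suffices, and report that their data suggest it may [BS, §1.5].

We answer this question in the negative, under the following assumption.

**Hypothesis H.** *There is a constant $A\geq 1$ such that, for all large $x$, the interval $(x,x+A\log^2x]$ contains at least $\log x$ primes, any two of which differ by at least $\log x$.*

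**Theorem 1.** *Assume H, and let $N$ be sufficiently large. Let $S$ be a set of at most $2\log N$ primes. For each $p\in S$, let $L_p\in1+T\mathbb Z[T]$ have degree at most $4$ and reciprocal roots of modulus at most $\sqrt p$. Then, for either sign $\varepsilon$, there is a continuum of integer sequences $(t_p)_{p\notin S}$ with $|t_p|\le\sqrt p$ and $t_p\ll\sqrt p\,(\log p)^{-3}$ for which*
$$L(s)=\prod_{p\in S}L_p(p^{-s})^{-1}\prod_{p\notin S}\big(1-t_pp^{-s}+p^{-2s}-t_pp^{1-3s}+p^{2-4s}\big)^{-1}\tag{1}$$
*satisfies the functional equation of a surface.*

In particular, the factors at the bad primes and at all $p\le\log N$ may be copied from a genuine surface.

**Corollary 1.** *Assume H. For every large $N$ and either sign, there is a continuum of Dirichlet series with the Euler product and the functional equation of a surface, none of which is the $L$-function of an abelian surface over $\mathbb Q$ or of an isobaric automorphic representation of $GL_4(\mathbb A_{\mathbb Q})$.*

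So, under H, the untwisted search can neither exclude a large conductor nor reduce it to finitely many candidates. Multiplying by powers of the $L$-function of an elliptic curve gives counterexamples in every dimension greater than one.

These results are conditional, and we do not know how to remove H. It is stronger than Cramér's conjecture $p_{n+1}-p_n\ll\log^2p_n$, but it holds almost surely in Cramér's model [Cr]. Indeed, the interval contains about $\frac A2\log x$ cells of length $\log x$ at mutual distance at least $\log x$. Each is occupied independently with probability greater than $\frac12$. For large $A$ the probability that fewer than $\log x$ are occupied is $O(x^{-2})$, and the Borel–Cantelli lemma applies.

A heuristic count explains why degree 4 is delicate. About $\sqrt{X/q}$ relations involve essentially only the coefficients up to $X$, and each must hold to about that many digits. The integers $t_p$ with $p\le X$ carry $\asymp X$ digits. There is thus room to spare, but only by a constant factor.

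We first find a solution with real $t_p$. We then round the $t_p$ one at a time, correcting each error exactly with larger primes. This order of operations is familiar from Babai's algorithm [Ba] and from sigma-delta quantization [G]. The corrections come by duality from sampling inequalities, as in the theory of Fourier uniqueness [KNS].

Section 2 studies the functions in $V$. Section 3 estimates the contribution of composite integers. Section 4 uses H to prove the sampling inequalities, and Section 5 carries out the rounding.

## 2. The linear relations

From now on $N$ is large and $X\ge q$. Implied constants, and the constant $C$, which may change from line to line, depend at most on $A$. We write
$$\|g\|_X=\int_X^\infty\frac{|g(x)|}{(\log x)^4}\,dx,\qquad \mathcal L=(\log X)^4 .$$
Define
$$k(y)=\frac1{2\pi i}\int_{(0)}\frac{\Gamma(s+\frac12)^2}{\Gamma(\frac32-s)^2}\,y^{-s}ds .$$
Moving contours to the left gives, with $\psi=\Gamma'/\Gamma$,
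$$\phi(y)=\sum_{n\ge0}\frac{2\psi(n+1)-\log y}{n!^2}\,y^{n+1/2},\qquad 
k(y)=\sum_{n\ge0}\frac{2\psi(n+1)+2\psi(n+2)-\log y}{n!^2(n+1)!^2}\,y^{n+1/2}.\tag{2}$$
In particular $k$ is holomorphic and $O(\exp(5|y|^{1/4}))$ for $\Re y>0$.

**Lemma 1.** *For $y>0$ we have $k(y)\ll y^{-1/3}$ and $yk'(y)\ll y^{-1/12}$. Every $g\in V$ satisfies*
$$g(x)=-\frac\varepsilon q\int_0^\infty k(xx'/q^2)\,g(x')\,dx' .\tag{3}$$

*Proof.* We may differentiate under the integral on the line $\Re s=-\frac14$. Then move to $\Re s=\frac13$ for $k$, and to $\Re s=\frac1{12}$ for $yk'$, as improper integrals. In both cases Stirling's formula shows that the factor multiplying $y^{-s}$ is
$$c_\pm|t|^{-2/3}e^{4it(\log|t|-1)}\big(1+O(1/|t|)\big),\qquad t=\Im s\to\pm\infty.$$
By the second derivative test, any part of $T\le|t|\le2T$ that is an interval contributes $O(y^{-\Re s}T^{-1/6})$. Summing gives the bounds.

The Mellin transform of $g\in V$ is $q^s\Gamma(s+\frac12)^2m(s)$, where $m(1-s)=-\varepsilon m(s)$. Mellin inversion on $\Re s=0$ now gives (3). ∎

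The next lemma is an uncertainty principle of the kind proved by Nazarov [N] for the Fourier transform.

**Lemma 2.** *For $g\in V$,*
$$\int_0^X|g(x)|x^{-1/3}dx\ll e^{C\sqrt{X/q}}\int_X^\infty|g(x)|x^{-1/3}dx .$$

*Proof.* Put $f(y)=g(qy)$ and $Y=X/q\ge1$. Let $I$ and $J$ be the integrals of $|f(y)|y^{-1/3}$ over $(0,Y)$ and $(Y,\infty)$. The Mellin transform in $z$ of $\int_0^\infty f(y)\phi(yz)dy$ is $\Gamma(s+\frac12)^2\Gamma(\frac32-s)^2m(1-s)$, which is multiplied by $-\varepsilon$ under $s\mapsto1-s$. Hence
$$\int_0^\infty f(y)\big(e^{u/2}\phi(ye^u)+\varepsilon e^{-u/2}\phi(ye^{-u})\big)dy=0$$
for real $u$, and by continuation for $|u|\le1$.

Let $\Theta(u)$ be the same integral over $(0,Y)$. By (2) it is entire, and it is $O(e^{C\sqrt Y}I)$ for $|u|\le100$. For $|u|\le1$ it is $O(J)$, by the identity above and the decay of $K_0$. The three circles theorem gives
$$\mu:=\max_{|u|\le10}|\Theta(u)|\ll e^{C\sqrt Y}(IJ)^{1/2}.$$

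By (2) we also have
$$\Theta(u)=\sum_{n\ge0}\Big(e^{(n+1)u}(\alpha_n'-u\alpha_n)+\varepsilon e^{-(n+1)u}(\alpha_n'+u\alpha_n)\Big),$$
where
$$\alpha_n=\frac1{n!^2}\int_0^Yf(y)y^{n+1/2}dy,\qquad \alpha_n'=\frac1{n!^2}\int_0^Yf(y)y^{n+1/2}\big(2\psi(n+1)-\log y\big)dy .$$
Thus $\Theta=\Theta_1+u\Theta_2$, with $\Theta_1,\Theta_2$ of period $2\pi i$. Comparing $\Theta(u+2\pi i)$ with $\Theta(u)$ for $u\in[-2\pi i,0]$ shows that both are $O(\mu)$ on the imaginary axis. Taking Fourier coefficients gives $\alpha_n,\alpha_n'\ll\mu$. So for $y\le Y$,
$$\int_0^Yk(yy')f(y')dy'=\sum_{n\ge0}\frac{\alpha_n'+\alpha_n(2\psi(n+2)-\log y)}{(n+1)!^2}\,y^{n+1/2}\ll e^{C\sqrt Y}\mu .$$
The integral over $(Y,\infty)$ is $O(y^{-1/3}J)$. Now (3) yields $I\ll e^{C\sqrt Y}((IJ)^{1/2}+J)$, and the lemma follows. ∎

In particular $\|g\|_X>0$ unless $g=0$. Until the statement of Theorem 2, we fix $g\in V$ with $\|g\|_X=1$.

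**Lemma 3.** *For each $x\ge X$ there is a polynomial $P$ of degree $O\big((xX/q^2)^{1/4}+\log x\big)$ such that, on $[x/2,2x]$,*
$$g-P\ll(xX)^{-1/3}\mathcal L,\qquad (g-P)'\ll x^{-1}(xX)^{-1/12}\mathcal L .$$

*Proof.* Split the integral (3) at $x'=X$. The part over $(X,\infty)$ obeys the two bounds, by Lemma 1. The part over $(0,X)$ is holomorphic in the right half-plane. By Lemma 2 it is $O(\mathcal L\exp(C(xX/q^2)^{1/4}))$ in the ellipse with foci $x/2$, $2x$ and semi-major axis $x$. Its Chebyshev expansion therefore converges geometrically. Truncating at the stated degree approximates it and its derivative to within $x^{-2}$. ∎

**Lemma 4.** *There is a function $u\ge0$ such that, for $x,Z\ge2X$,*
$$g'(x)\ll u(x)+x^{-13/12},\qquad \int_Z^{2Z}u(x)\,dx\ll Z^{-3/4}X^{1/4}(\log Z)^4,\tag{4}$$
$$xg'(x)\ll\mathcal L .\tag{5}$$
*Moreover, with $X_1=X+X^{0.51}$,*
$$\int_{X_1}^{2X}|g'(x)|\,dx\ll X^{-0.01}\mathcal L .\tag{6}$$

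*Proof.* A polynomial $P$ of degree at most $D$, where $D\geq1$, satisfies
$$P'(0)\ll\int_{-1}^1\frac{D^2|P(t)|}{1+D^2t^2}\,dt .$$
To see this, reproduce $\cos\vartheta\,P(\sin\vartheta)$ by a de la Vallée Poussin kernel of order $D+1$, and differentiate at $\vartheta=0$. The derivative of that kernel is $O(D^2/(1+D^2\vartheta^2))$ on $[-\pi,\pi]$.

For $x>X$, apply this to the polynomial of Lemma 3 on the interval $|x'-x|\le(x-X)/2$, with $D\asymp(xX)^{1/4}$. Putting $\ell=(x-X)(xX)^{-1/4}$, we get
$$g'(x)\ll u(x)+\ell^{-1}(xX)^{-1/3}\mathcal L,\qquad u(x)=\int_{|x'-x|\le(x-X)/2}\frac{|g(x')|\,dx'}{\ell^2+(x'-x)^2}.$$
For $x\ge2X$ we have $\ell\asymp x^{3/4}X^{-1/4}$. Then (4) follows by Fubini's theorem, and (5) follows from $u(x)\ll\ell^{-2}(\log x)^4$.

On a range $R\le x-X\le2R$ with $R\le X$ we have $\ell\asymp RX^{-1/2}$. The integral of $|g'|$ there is $O(\mathcal L(X^{1/2}R^{-1}+X^{-1/6}))$. Summing over dyadic $R\ge X^{0.51}$ gives (6). ∎

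## 3. Sums over the Euler product

We now allow real $t_p$ in (1), and put $\tau_p=t_p/\sqrt p$. For $p\notin S$ the local factor of $L(s+\frac12)$ is $Q_p(p^{-s})^{-1}$, where
$$Q_p(U)=1-\tau_pU+p^{-1}U^2-\tau_pU^3+U^4 .$$
With $y=U+U^{-1}$ we have $U^{-2}Q_p=y^2-\tau_py-2+p^{-1}$. If $|\tau_p|\le1$, this has two roots in $(-2,2)$, so the roots of $Q_p$ lie on the unit circle. Hence $|a(n)|\le d_4(n)$.

Let $\mathcal P$ be the set of primes $p>q$ outside $S$. Let $\lambda$ be completely multiplicative, with $\lambda(p)=(\log p)^{-3}$ for $p\in\mathcal P$ and $\lambda(p)=0$ otherwise. Put $M=q^{0.01}$. We confine $\tau=(\tau_p)_{p\notin S}$ to the box
$$\mathcal B:\qquad|\tau_p|\le\lambda(p)/M .$$
All estimates below are uniform on $\mathcal B$.

Let $\mathcal M$ be the set of $m\ge1$ in which no prime outside $S$ occurs to exactly the first power. Factor $n=mr$, where $m\in\mathcal M$ and $r$ is squarefree and prime to $m$ and to $S$. Then
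$$|a(n)|\le d_4(m)\,M^{-\Omega(r)}\lambda(r).\tag{7}$$
The bound on the size of $S$ gives
$$\beta:=\sum_{m\in\mathcal M}\frac{d_4(m)}{m^{0.51}}\ll\prod_{p\in S}(1-p^{-0.51})^{-4}=N^{o(1)} .$$
So $\beta$ is eventually smaller than any fixed positive power of $M$ or $X$.

The logarithmic weight is chosen so that a product is dominated by one large factor. This device comes from the theory of subexponential measures [CNW].

**Lemma 5.** *If $x\ge2$ and $x^{1/100}\le h\le x$, then $\sum_{x\le n\le x+h}\lambda(n)\ll h(\log x)^{-4}$.*

*Proof.* Since $\log p\ge2$ on $\mathcal P$, we have $\lambda(n)\le(\log n)^{-3}$ for $n>1$. If $n$ is a product of two factors exceeding $z=x^{1/400}$, then $\lambda(n)\ll(\log x)^{-6}$.

Otherwise, multiply the prime factors of $n$ together until the product first exceeds $z$. This shows that $n=mp$ with $m\le z^2$. By the Brun–Titchmarsh inequality, such $n$ contribute
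$$\ll h(\log x)^{-4}\sum_m\lambda(m)/m\ll h(\log x)^{-4}.\qquad∎$$

**Lemma 6.** *For real $d\ge1$ and $Z\ge\max(2X,d)$,*
$$\sum_{n\ge Z/d}\lambda(n)|g(dn)|\ll d^{-0.53}\big(\|g\|_Z+Z^{-0.01}\big)+Z^{-0.7}X^{1/4}.$$

*Proof.* Put $h(\nu)=\nu^{1/24}d^{-11/24}$ and $I_n=[dn,dn+dh(n)]$. Then
$$|g(dn)|\le\frac1{dh(n)}\int_{I_n}|g|+\int_{I_n}|g'| .$$
If $x=d\nu$ lies in $I_n$, then $\nu-h(\nu)\le n\le\nu$ and $h(n)\asymp h(\nu)$.

Consider the total weight that the first terms give to $|g(x)|$. If $\nu\ge(2d)^{20}$, then $h(\nu)\ge\nu^{1/60}$, and Lemma 5 bounds the weight by $O(d^{-1}(\log x)^{-4})$. Otherwise the weight is $O(d^{-1}(1+1/h(\nu)))=O(d^{-13/24})$, while $\log x\ll\log2d$. So the first terms contribute $O(d^{-0.53}\|g\|_Z)$.

For the second terms use (4). Each $x$ lies in $O(x^{1/24})$ of the $I_n$, so $u$ contributes $O(Z^{-17/24}X^{1/4}(\log Z)^4)$. The remaining contribution is
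$$\ll\sum_{n\ge Z/d}dh(n)(dn)^{-13/12}\ll d^{-1/2}Z^{-1/24}\le d^{-0.53}Z^{-0.01}.\qquad∎$$

The equations to be solved are $\Psi_g(\tau)=0$ for $g\in V$, where $\Psi_g(\tau)=\sum a(n)g(n)$. Put
$$G_p=\frac{\partial\Psi_g}{\partial\tau_p},\qquad G(x)=\sum_{n\ge1}a(n)g(nx).$$
The logarithmic derivative of $Q_p^{-1}$ with respect to $\tau_p$ is $(U+U^3)/Q_p(U)$. Therefore
$$G_p=G(p)+\sum_{j\ge2}e_{p,j}G(p^j),\qquad e_{p,j}\ll j^3 .$$

**Corollary 2.** *We have*
$$\sum_{n>X^{0.4}}|a(n)g(nx)|\ll X^{-0.525}\qquad(X\le x\le4X),\tag{8}$$
$$G_p-G(p)\ll p^{-1.05}\qquad(p\in\mathcal P,\ p\ge X),\tag{9}$$
$$\sum_{p>X}\lambda(p)\sum_{n>M}|a(n)g(np)|\ll\beta M^{-0.02}\big(\|g\|_{2X}+X^{-0.01}\big).\tag{10}$$

*Proof.* In each case we insert (7), apply Lemma 6 for fixed $m$, and sum over $m\in\mathcal M$ with weight $d_4(m)$.

For (8), take $d=mx$ and $Z=x\max(m,X^{0.4})$. The bound of Lemma 6 is $O(m^{-0.51}X^{-0.526})$.

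For (9), take $d=Z=mp^j$ with $j\ge2$. Since $p^j\ge X^2$, we obtain $G(p^j)\ll\beta p^{-0.53j}$.

For (10), put $r'=rp$. Each $r'$ receives weight at most $\Omega(r')M^{1-\Omega(r')}\lambda(r')\le\lambda(r')$. If $m\le M$ then $r>1$, and the weight is at most $2\lambda(r')/M$. Lemma 6 with $d=m$ and $Z=X\max(m,M)$ gives $O(m^{-0.53}(\|g\|_{2X}+X^{-0.01}))$. Now sum separately over $m\le M$ and $m>M$. ∎

## 4. Sampling at the primes

We use H in the following form:

$(*)$ For $y\ge q$, the interval $(y,y+8A\log^2y]$ contains at least $\log y$ primes of $\mathcal P$ at mutual distance at least $\log y$.

To obtain it, apply H to seven consecutive intervals. Discard the smallest selected prime in each, and also the members of $S$, of which there are at most $5\log y$.

The following lemma is related to the inequality of Coppersmith and Rivlin [CR] for equally spaced points.

**Lemma 7.** *There is $\eta=\eta(A)>0$ such that, if $x\ge q$ and $P$ is a polynomial of degree at most $\eta\sqrt x$, then*
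$$|P(x)|\le x^{0.001}\max_{p\in\mathcal P,\ x<p\le2x}\frac{|P(p)|}{1+p-x}.$$

*Proof.* Let $D=\lceil\eta\sqrt x\rceil$ and let $T_D$ be the Chebyshev polynomial. The polynomial
$$\Phi(x+y)=\frac{x\,\big(1-T_D(1-2y/x)\big)}{2D^2y}$$
satisfies $\Phi(x)=1$, and $0\le\Phi(x+y)\le\min(1,x/(D^2y))\ll_\eta(1+y)^{-1}$ for $0\le y\le x$. Put $R=P\Phi$, and let $|R|$ attain its maximum on $[x,2x]$ at $y_0$. It suffices to show that $|R(y_0)|\le2x^{0.0005}\max_p|R(p)|$.

Put $\Delta=9A\log^2x$ and $j=\lfloor\delta\log x\rfloor$, with $\delta>0$ small. By $(*)$ there are $j+1$ primes of $\mathcal P\cap(x,2x]$ within $\Delta$ of $y_0$, at mutual distance at least $\log x$. Let $R_1$ be the Lagrange interpolant of $R$ at these primes. At $y_0$, the absolute values of the Lagrange basis polynomials have sum at most
$$\sum_{i=0}^j\frac{(\Delta/\log x)^j}{i!\,(j-i)!}\le\Big(\frac{18eA\log x}{j}\Big)^j\le x^{0.0005},$$
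provided $\delta$ is small enough in terms of $A$.

On the circle $|z-y_0|=3\Delta$, Bernstein's bound for a polynomial off an interval gives
$$|R(z)|\le|R(y_0)|\exp\big(CD\sqrt{\Delta/x}\big)\le|R(y_0)|\,x^{C\eta}.$$
Every node is at distance at least $2\Delta$ from this circle. Hermite's remainder formula therefore gives
$$|R(y_0)-R_1(y_0)|\le2^{-j-1}x^{C\eta}|R(y_0)|\le\tfrac12|R(y_0)|,$$
provided $\eta$ is small enough in terms of $\delta$ and $A$. ∎

**Lemma 8.** *For $X\le x\le2X$,*
$$G(x)\ll X^{0.001}\Big(\sum_{p\in\mathcal P,\ x<p\le2x}\frac{|G_p|}{1+p-x}+X^{-0.525}\Big).$$

*Proof.* The polynomial $P$ of Lemma 3 has degree $O(\sqrt{X/q}+\log X)$. Because the conductor is large, this is at most $\eta\sqrt x$.

Put $R=G-P$ on $[x,2x]$. By Lemma 3 and (8),
$$R(y)=\sum_{2\le n\le X^{0.4}}a(n)g(ny)+O(X^{-0.525}).$$
By (5), the sum has derivative $O(X^{-0.59})$. Hence $R(p)-R(x)\ll(1+p-x)X^{-0.525}$. The polynomial $P+R(x)$ takes the value $G(x)$ at $x$ and the value $G(p)+R(x)-R(p)$ at $p$. Apply Lemma 7 to it, and use (9). ∎

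We can now prove the inequalities needed for the construction. For $p\in\mathcal P$ with $p>X$, put
$$w_X(p)=\frac{X^{0.002}\,\mathbf 1_{p\le2X}}{1+p-X}+X^{-0.52}\lambda(p).$$

**Theorem 2.** *Assume H. For all $\tau\in\mathcal B$ and $g\in V$,*
$$\|g\|_X\le X^{0.002}\sum_{p>X}\lambda(p)|G_p|\qquad(X\ge q),\tag{11}$$
$$|G_X|\le\sum_{p>X}w_X(p)|G_p|\qquad(X\in\mathcal P),\tag{12}$$
$$|\Psi_g(0)|\le q^{-0.03}\sum_{p>q}\lambda(p)|G_p|,\tag{13}$$
*where the sums run over $p\in\mathcal P$.*

*Proof.* Normalize $\|g\|_X=1$, and let $W$ be the sum in (11). Let $b(n)$ be the value of $a(n)$ at $\tau=0$, and let $b^*$ be its Dirichlet inverse. Both are supported on $\mathcal M$ and bounded by $d_4$, and $a(n)=b(n)$ for $n\le q$. Put
$$F(x)=\sum_{n\le M}b(n)g(nx).$$
By (4) and (6),
$$\int_{X_1}^\infty|F'|\ll X^{-0.01}\mathcal L+M^2X^{-1/12}\ll X^{-0.01}\mathcal L .$$
Divide $(X_1,\infty)$ into consecutive intervals as in $(*)$. On each one, $|F|$ is at most its average over the primes of $\mathcal P$ there plus the integral of $|F'|$. Together with (9) and (10), this gives
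$$\|F\|_{X_1}\ll\sum_{p>X}\lambda(p)|F(p)|+X^{-0.01}\mathcal L\ll W+\beta M^{-0.02}\|g\|_{X_1}+\beta X^{-0.01}\mathcal L .$$

For any function $f$ we have $\|f(n\,\cdot)\|_{X_1}\ll n^{-0.9}\|f\|_{X_1}$. Apply this to the identity
$$g(x)=\sum_mb^*(m)\Big(F(mx)+\sum_{n>M}b(n)g(mnx)\Big).$$
It gives $\|g\|_{X_1}\ll\beta\|F\|_{X_1}+\beta^2M^{-0.39}\|g\|_{X_1}$. Since $\beta^2M^{-0.02}\to0$ as $N\to\infty$, we conclude that
$$\|g\|_{X_1}\ll\beta W+X^{-0.009}.\tag{14}$$

On $[X,X_1]$ write $g(x)=G(x)-\sum_{n\ge2}a(n)g(nx)$, and integrate the absolute value. By Lemma 8 and (8), the function $G$ and the terms with $n>X^{0.4}$ contribute $O(X^{0.001}(\mathcal LW+X^{-0.015}))$. The terms with $2\le n\le X^{0.4}$ contribute
$$\ll\sum_{n\le X}\frac{d_4(n)}n\int_{2X}^{X^2}|g|\ll\mathcal L^2\|g\|_{X_1}.$$
Combining these with (14), we get $1=\|g\|_X\ll X^{0.0015}W+X^{-0.008}$. This proves (11).

For (12), take $x=X$ in Lemma 8, apply (9) at $p=X$, and bound the error terms using $1\le X^{0.002}W$.

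For (13), take $X=q$. Lemmas 1 and 2 give $g(x)\ll q^{-2/3}\mathcal Lx^{-1/3}$ for all $x>0$. Lemma 6 with $d=Z=m$ gives $g(m)\ll m^{-0.53}$ for $m>q^2$. Splitting at $m=q^2$, we find
$$\Psi_g(0)=\sum_{m\in\mathcal M}b(m)g(m)\ll\beta\mathcal Lq^{-0.3}+\beta q^{-0.04}.$$
Now use (11) again. ∎

## 5. Making the coefficients integral

Call $\tau\in\mathcal B$ a *solution* if $\Psi_g(\tau)=0$ for all $g\in V$.

Each $a(n)$ is a polynomial in the $\tau_p$ with $p\mid n$. When all $|\tau_p|\le1$, it and its first derivatives grow at most polynomially in $n$, while $g(n)$ decays like $e^{-c\sqrt n}$. So $\Psi_g$ is continuous for the product topology, in which $\mathcal B$ is compact. Near $\mathcal B$ it is also continuously differentiable along any finite set of bounded directions.

**Lemma 9.** *Let $X\ge q$ and $\tau^0\in\mathcal B$, and let $c$ be a real vector supported on the primes $p\le X$ outside $S$. Let $w$ be a positive function on $\mathcal P_X=\mathcal P\cap(X,\infty)$. Let $\mathcal B_t$ be the set of $\tau$ which equal $\tau^0$ off $\mathcal P_X$ and satisfy $|\tau_p-\tau_p^0|\le2tw(p)$ on $\mathcal P_X$. Put*
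$$E_g(t,\tau)=\Psi_g(\tau+tc)-(1-t)\Psi_g(\tau^0).$$
*Suppose that for $0\le t\le1$, $\tau\in\mathcal B_1$ and $g\in V$ we have $\tau+tc\in\mathcal B$ and*
$$\Big|\frac{\partial E_g}{\partial t}\Big|\le\sum_{p\in\mathcal P_X}w(p)\Big|\frac{\partial E_g}{\partial\tau_p}\Big| .$$
*Then $\tau+c$ is a solution for some $\tau\in\mathcal B_1$.*

*Proof.* By compactness it is enough to solve $E_g(1,\tau)=0$ for $g$ in a finite-dimensional subspace $V_0$ of $V$. Consider the $t\in[0,1]$ for which some $\tau\in\mathcal B_t$ satisfies $E_g(t,\tau)=0$ on $V_0$. They form a closed set containing $0$. Suppose its largest element $t$ is less than $1$, and take a corresponding $\tau$.

By the Hahn–Banach theorem there is a vector $v$ supported on $\mathcal P_X$, with $|v_p|\le w(p)$, such that at $(t,\tau)$
$$\frac{\partial E_g}{\partial t}+\sum_pv_p\frac{\partial E_g}{\partial\tau_p}=0\qquad(g\in V_0).$$
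By (11), the functionals $g\mapsto\partial E_g/\partial\tau_p$ with $p\in\mathcal P_X$ span the dual of $V_0$. Choose finitely many primes that give a basis.

For small $h>0$, the implicit function theorem now provides a vector $v(h)=o(h)$, supported on those primes, with $E_g(t+h,\tau+hv+v(h))=0$ on $V_0$. The point $\tau+hv+v(h)$ lies in $\mathcal B_{t+h}$ when $h$ is small. This contradicts the choice of $t$. ∎

*Proof of Theorem 1.* First apply Lemma 9 with $X=q$, $\tau^0=c=0$ and $w=q^{-0.03}\lambda$. The required inequality is (13). We obtain a solution with $|\tau_p|\le2q^{-0.03}\lambda(p)$.

Now let $X$ run through $\mathcal P$ in increasing order. Suppose $\tau^0$ is a solution whose $t_p$ are integers for all $p<X$. Choose either of the integers $\lfloor t_X\rfloor$ and $\lfloor t_X\rfloor+1$. Let $c$ be the vector supported at $X$ that moves $t_X$ to this value, so that $|c_X|\le X^{-1/2}$. By (12), Lemma 9 applies with $w=X^{-1/2}w_X$. It gives a solution with the chosen value of $t_X$ and with the earlier $t_p$ unchanged.

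We must check that these steps stay in $\mathcal B$. The total displacement allowed to $\tau_p$ over all steps is at most
$$2q^{-0.03}\lambda(p)+p^{-1/2}+2\sum_{X\in\mathcal P,\ X<p}X^{-1/2}w_X(p)\ll p^{-0.49}+q^{-0.02}\lambda(p)\ll q^{-0.02}\lambda(p).$$
For large $N$ this is less than $\lambda(p)/M$.

Each coordinate is eventually constant, so the solutions converge in $\mathcal B$. The limit is a solution in which every $t_p$ is an integer. By Hecke's criterion, the product (1) satisfies the functional equation. There were two choices at each prime of $\mathcal P$, and different sequences of choices give different limits. ∎

*Proof of Corollary 1.* Let $S$ be the set of primes dividing $N$, with any admissible factors of degree less than 4. For $p\notin S$, the polynomial $T^4-t_pT^3+T^2-pt_pT+p^2$ has all its roots of modulus $\sqrt p$, and its middle coefficient is prime to $p$. By the Honda–Tate theorem, every such polynomial is the Frobenius polynomial of an ordinary abelian surface over $\mathbb F_p$ [Ho, §3]. So (1) has the Euler product of a surface.

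Suppose it belonged to an abelian surface over $\mathbb Q$. At the infinitely many good primes that split completely in the field of 7-torsion points, we would have $L_p\equiv(1-T)^4\pmod7$. The coefficient of $T^2$ would then be $6$ modulo $7$, whereas it is $1$.

Suppose instead that $L(s+\frac12)=L(s,\pi)$ with $\pi$ isobaric automorphic. The Satake parameters outside $S$ have modulus one, so the cuspidal constituents of $\pi$ are unitary. The partial $L$-function of $\pi\times\tilde\pi$ then has a pole at $s=1$ [JS], [Sh], which forces $\sum_p\tau_p^2/p=\infty$. This is impossible, because $\tau_p\ll(\log p)^{-3}$. ∎
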